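\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\herm}{\mathsf{H}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A Short Proof of the High-SNR Normal Approximation for Single-Antenna Rayleigh Block-Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the normal approximation of Lancho, Koch, and Durisi for the noncoherent, single-antenna, Rayleigh block-fading channel at high signal-to-noise ratio (SNR). The proof rests on the observation that every realization of the information density is a convex function of the logarithm of one plus the transmitted energy. A single estimate at zero energy then replaces the optimization over power allocations in the converse. The argument covers all block-error probabilities in $(0,1)$. It also shows that, under a power constraint per coherence interval, unitary space-time modulation attains the capacity and the dispersion exactly whenever the coherence interval exceeds two and the SNR is at least $22$\,dB.
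\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{ireless} links with tight latency budgets must use short codes, and the rates of such codes can lie well below capacity \cite{DKP}. The loss is quantified by the \emph{normal approximation}. For many channels, the largest rate compatible with blocklength $n$ and block-error probability $\epsilon$ is \cite{Hayashi,PPV}
\begin{equation}\label{eq:NA}
R^*(n,\epsilon)=C-\sqrt{\frac{V}{n}}\,Q^{-1}(\epsilon)+\mathcal{O}\biggl(\frac{\log n}{n}\biggr)
\end{equation}
where $C$ is the capacity, $V$ is the dispersion, and $Q$ is the tail probability of the standard normal distribution.

For fading channels, expansions of this type are available when the receiver knows the fading \cite{PV,CP} and when the fading is constant over the codeword \cite{Yang14}. The noncoherent Rayleigh block-fading channel is harder. Its natural input distribution, \emph{unitary space-time modulation} (USTM), approaches capacity as the SNR grows \cite{MH,HM}. Yang \emph{et al.} \cite{Yang12} used USTM to obtain a lower bound of the form \eqref{eq:NA}, and Durisi \emph{et al.} \cite{Durisi16} gave nonasymptotic bounds for multiple antennas. Lancho, Koch, and Durisi \cite{LKD} established a high-SNR normal approximation for the single-antenna channel, with a remainder that is uniform in the SNR. Qi and Koch \cite{QK} extended it to multiple antennas. A normal approximation can also be recovered from the saddlepoint expansions in \cite{Saddle}, which require, however, that every coherence interval be used at full power.

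The difficulty in \cite{LKD} comes from the codewords that do not use full power. Their information densities are sums of terms with different distributions, and the converse must hold for all of them. The proof in \cite{LKD} first shows that at least half of the coherence intervals can be assumed to have nearly full power. It then bounds variances and third moments uniformly in the power, applies the Berry-Esseen theorem, and locates the maximizer of the resulting expression by an iterative argument.

In this paper, we prove the theorem of \cite{LKD} without these steps. We show that the difference between the information density at an arbitrary power and the one at full power has an exponential moment of at most one. By convexity, this needs to be checked only at zero power, where it reduces to two gamma integrals. Markov's inequality then compares every codeword with a full-power codeword. As a result, the lower and the upper bound depend on the same sum of independent and identically distributed (i.i.d.) random variables. Beyond elementary probability and calculus, the only result we use without proof is the Berry-Esseen theorem for such sums.

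Several ingredients are taken from earlier work. The output density and the representation of the information density by gamma random variables can be found in \cite{Yang12,LKD}. The two coding bounds are the classical ones of Feinstein \cite{Feinstein} and Wolfowitz \cite{Wolfowitz}; see also \cite{HN,PPV}. The limits of the moments are obtained by dominated convergence, as in \cite{LKD}. Our comparison has two precursors in \cite{LKD}: Lemma~8 there shows that a bound on the difference of the \emph{means} is smallest at zero or at full power, and Appendix~H there compares variances by using the same gamma random variables for two powers. What we add is the convexity of each realization and its use through an exponential moment.

Sections~\ref{sec:notation} and \ref{sec:model} fix the notation and the channel. Section~\ref{sec:prelim} computes the information density. The theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} comments on its scope. The appendices contain the proofs of three lemmas.

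\section{Notation}\label{sec:notation}

Vectors are set in boldface, and $(\cdot)^\herm$ is the conjugate transpose. We write $\Prob[\cdot]$, $\E[\cdot]$, and $\mathrm{Var}[\cdot]$ for probability, expectation, and variance. Logarithms are natural. The symbol $\mathcal{CN}(0,1)$ stands for the standard circularly-symmetric complex Gaussian distribution. The distribution $\mathrm{Gamma}(k,1)$ has density $z^{k-1}e^{-z}/(k-1)!$ on $z>0$. Its distribution function, the regularized lower incomplete gamma function, is written as $\tilde\gamma(k,\cdot)$.

\section{System Model}\label{sec:model}

The setting is that of \cite{LKD}. A codeword occupies $L$ coherence intervals, each consisting of an integer number $T>2$ of channel uses. In interval $\ell$, the input $\X_\ell\in\mathbb{C}^T$ produces the output
\begin{equation}\label{eq:channel}
\Y_\ell=H_\ell\X_\ell+\mathbf{W}_\ell .
\end{equation}
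The fading coefficients $H_\ell$ and the entries of the noise vectors $\mathbf{W}_\ell$ are i.i.d.\ $\mathcal{CN}(0,1)$ and independent of the input. Neither terminal observes the fading.

An $(M,L,T,\epsilon,\rho)$ code has two parts:
\begin{enumerate}
\item A list of $M$ codewords $\x^L=[\x_1,\dots,\x_L]$, each of which obeys
\begin{equation}\label{eq:power}
\|\x_\ell\|^2\le T\rho,\quad \ell=1,\dots,L.
\end{equation}
\item Disjoint measurable decoding sets in $\mathbb{C}^{LT}$, one per codeword. Whichever codeword is sent, the output $\Y^L=[\Y_1,\dots,\Y_L]$ must fall in its decoding set with probability at least $1-\epsilon$.
\end{enumerate}
The parameter $\rho$ is the SNR. The \emph{maximum coding rate} $R^*(L,T,\epsilon,\rho)$ is the supremum of $(\log M)/(LT)$ over all such codes.

\section{Preliminaries}\label{sec:prelim}

We use the abbreviations
\begin{equation}
m\triangleq T-1\geq 2,\qquad P\triangleq T\rho,\qquad S\triangleq 1+P,\qquad \theta\triangleq\frac{P}{S},\qquad c\triangleq\log\frac{P^m}{m!}
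\end{equation}
and drop the index $\ell$ when only one coherence interval is involved.

Given the input $\x$, the output is a centered Gaussian vector with covariance matrix $\mathrm{I}_T+\x\x^\herm$. Its density is
\begin{equation}\label{eq:p}
p(\y|\x)=\frac{1}{\pi^T s}\exp\biggl(-\|\y\|^2+\frac{|\y^\herm\x|^2}{s}\biggr),\qquad s\triangleq1+\|\x\|^2 .
\end{equation}
The constraint \eqref{eq:power} says that $1\le s\le S$.

Under USTM, $\X_\ell=\sqrt{P}\,\mathbf{U}_\ell$, where the $\mathbf{U}_\ell$ are independent and uniform on the unit sphere of $\mathbb{C}^T$. For $\y\ne\mathbf{0}$, the random variable $1-|\y^\herm\mathbf{U}|^2/\|\y\|^2$ has the beta density $mb^{m-1}$ on $[0,1]$. Averaging \eqref{eq:p} therefore gives the USTM output density
\begin{equation}\label{eq:q}
q(\y)=\frac{e^{-\|\y\|^2/S}}{\pi^TS}\,F\bigl(\theta\|\y\|^2\bigr)
\end{equation}
where
\begin{equation}\label{eq:F}
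F(v)\triangleq\int_0^1 mb^{m-1}e^{-vb}\dd b=\frac{m!}{v^m}\,\tilde\gamma(m,v),\quad v>0 .
\end{equation}

\begin{lemma}\label{lm:F}
The function $F$ has the following two properties.
\begin{enumerate}
\item For every $v>0$, we have $-\log F(v)\le v$ and $-\log F(v)\le 1+m\log(1+v)$.
\item The map $w\mapsto-\log F(e^w)$ is strictly increasing and convex on $\mathbb{R}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Deferred to Appendix~\ref{app:F}.
\end{IEEEproof}

Both coding bounds will be expressed through the information density relative to $q$,
\begin{equation}
j(\x^L;\y^L)\triangleq\sum_{\ell=1}^L\log\frac{p(\y_\ell|\x_\ell)}{q(\y_\ell)} .
\end{equation}
To find its distribution, fix an input $\x$ and write $\x=\|\x\|\mathbf{u}$ with a unit vector $\mathbf{u}$. The component of $\Y$ along $\mathbf{u}$ has variance $s$, and the $m$ orthogonal components have variance one. Hence
\begin{equation*}
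Z_1\triangleq|\mathbf{u}^\herm\Y|^2/s\sim\mathrm{Gamma}(1,1)\qquad\text{and}\qquad Z_2\triangleq\|\Y\|^2-sZ_1\sim\mathrm{Gamma}(m,1)
\end{equation*}
are independent. By \eqref{eq:p} and \eqref{eq:q}, the logarithm of $p(\Y|\x)/q(\Y)$ equals
\begin{equation}\label{eq:j}
j(s)\triangleq\log\frac{S}{s}-Z_1-Z_2+\frac{sZ_1+Z_2}{S}-\log F\bigl(\theta(sZ_1+Z_2)\bigr).
\end{equation}
The law of $(Z_1,Z_2)$ does not depend on $\x$. From now on, we regard \eqref{eq:j} as defining $j(s)$ for all $s\in[1,S]$ from \emph{one} pair $(Z_1,Z_2)$. Let $j_1(\cdot),\dots,j_L(\cdot)$ be independent copies of this random function. When $\x^L$ is sent,
\begin{equation}\label{eq:law}
j(\x^L;\Y^L)\quad\text{is distributed as}\quad\sum_{\ell=1}^L j_\ell(s_\ell),\qquad s_\ell\triangleq1+\|\x_\ell\|^2 .
\end{equation}

At full power, \eqref{eq:j} and \eqref{eq:F} give
\begin{equation}\label{eq:i}
i\triangleq j(S)=-\theta Z_2-\log F(PZ_1+\theta Z_2)=\underline{i}-\log\tilde\gamma(m,PZ_1+\theta Z_2)
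\end{equation}
where
\begin{equation}\label{eq:ilow}
\underline{i}\triangleq c+m\log\biggl(Z_1+\frac{Z_2}{S}\biggr)-\theta Z_2 .
\end{equation}
Since $\tilde\gamma\le1$ and $\theta\le1$,
\begin{equation}\label{eq:ibound}
i\ge\underline{i}\ge c+m\log Z_1-Z_2 .
\end{equation}
As in \cite{LKD}, we set\footnote{The proof does not need the closed form of $\underline{I}$ given in \cite{LKD}, but it is quickly verified. Write $SZ_1+Z_2=(Z_1+Z_2)(S-PB)$, where $B=Z_2/(Z_1+Z_2)$ has density $mb^{m-1}$. We have $\E[\log(Z_1+Z_2)]=\psi(m)+1/m$, with $\psi$ the digamma function, and integration by parts gives $\E[\log(S-PB)]=\sum_{k\ge1}\theta^k/(m+k)$. Thus $\underline{I}(T,\rho)=c-m[\log S+\theta-\psi(m)]+{}_2F_1(1,m;T;\theta)$, where ${}_2F_1(1,m;T;\theta)=\sum_{k\ge0}m\theta^k/(m+k)$.}
\begin{equation}\label{eq:moments}
I(T,\rho)\triangleq\E[i],\qquad U(T,\rho)\triangleq\mathrm{Var}[i],\qquad \underline{I}(T,\rho)\triangleq\E[\,\underline{i}\,],\qquad \tilde U(T)\triangleq(T-1)^2\frac{\pi^2}{6}+(T-1)
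\end{equation}
and we often omit the arguments.

\begin{lemma}\label{lm:moments}
Fix $T>2$. As $\rho\to\infty$, we have $I-\underline{I}\to0$ and $U\to\tilde U$. On $\rho\ge1$, the variance $U$ is bounded and bounded away from zero, and $\E[|i-I|^3]$ is bounded.
\end{lemma}
\begin{IEEEproof}
Deferred to Appendix~\ref{app:moments}.
\end{IEEEproof}

\section{Main Result}\label{sec:main}

\begin{theorem}\label{th:main}
Let $T>2$, $0<\epsilon<1$, and $\rho_0\triangleq16\pi^2$. Then
\begin{equation}\label{eq:main}
R^*(L,T,\epsilon,\rho)=\frac{\underline{I}(T,\rho)}{T}+\K_{\underline{I}}(T,\rho)-\sqrt{\frac{\tilde U(T)+\K_{\tilde U}(T,\rho)}{LT^2}}\,Q^{-1}(\epsilon)+\K_L(L,T,\rho)
\end{equation}
where the functions
\begin{equation}\label{eq:K}
\K_{\underline{I}}(T,\rho)\triangleq\frac{I(T,\rho)-\underline{I}(T,\rho)}{T},\qquad \K_{\tilde U}(T,\rho)\triangleq U(T,\rho)-\tilde U(T)
\end{equation}
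tend to zero as $\rho\to\infty$, and where
\begin{equation}\label{eq:KL}
\sup_{\rho\ge\rho_0}\bigl|\K_L(L,T,\rho)\bigr|\le\mathsf{A}\,\frac{\log L}{L},\quad L\ge L_0
\end{equation}
with constants $\mathsf{A}$ and $L_0$ that depend only on $T$ and $\epsilon$.
\end{theorem}
\begin{IEEEproof}
Given in Section~\ref{sec:proof}.
\end{IEEEproof}

\begin{remark}
The main theorem of \cite{LKD} is this statement for $0<\epsilon<1/2$, with $\rho_0$, $\K_{\underline{I}}$, and $\K_{\tilde U}$ left unspecified. The value $16\pi^2$ is just below $22$\,dB. We have not tried to optimize it.
\end{remark}

\begin{remark}
By \eqref{eq:K}, the expansion \eqref{eq:NA} holds at each fixed $\rho\ge\rho_0$ with $n=LT$, $C=I/T$, and $V=U/T$. The USTM lower bound of \cite{Yang12} is thus tight to second order under the constraint \eqref{eq:power}. In \cite{LKD}, the converse is computed from a strict upper bound on the information density. The leading terms of the two bounds derived there consequently differ by an amount that vanishes as $\rho\to\infty$, but not as $L\to\infty$. Here they coincide, so \eqref{eq:main} is an identity in which $\K_{\underline{I}}$ and $\K_{\tilde U}$ do not depend on $L$.
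\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

The functions in \eqref{eq:K} vanish in the limit by Lemma~\ref{lm:moments}. Taking \eqref{eq:main} as the definition of $\K_L$, we have
\begin{equation}\label{eq:a0}
LT\,\K_L=LT\,R^*-a_0,\qquad a_0\triangleq LI-\sqrt{LU}\,Q^{-1}(\epsilon).
\end{equation}
It remains to prove \eqref{eq:KL}. We assume throughout that $\rho\ge\rho_0$.

Let $i_\ell\triangleq j_\ell(S)$ and $\Sigma_L\triangleq i_1+\dots+i_L$. The Berry-Esseen theorem for i.i.d.\ summands with positive variance and finite third moment \cite[Ch.~XVI.5, Th.~1]{Feller} states that
\begin{equation}\label{eq:BE}
\Bigl|\Prob\bigl[\Sigma_L\le LI-t\sqrt{LU}\bigr]-Q(t)\Bigr|\le\frac{3\,\E[|i-I|^3]}{U^{3/2}\sqrt L},\quad t\in\mathbb{R}.
\end{equation}
By Lemma~\ref{lm:moments}, the right-hand side is at most $\kappa/\sqrt L$ for some $\kappa$ that depends only on $T$. Choose $L_0\ge3$ with $(\kappa+2)/\sqrt{L_0}\le\frac12\min\{\epsilon,1-\epsilon\}$, and define, for $L\ge L_0$,
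\begin{equation}
a_\pm\triangleq LI-\sqrt{LU}\,Q^{-1}\biggl(\epsilon\pm\frac{\kappa+2}{\sqrt L}\biggr).
\end{equation}
Then \eqref{eq:BE} yields
\begin{equation}\label{eq:quantiles}
\Prob[\Sigma_L\le a_-]\le\epsilon-\frac{2}{\sqrt L},\qquad \Prob[\Sigma_L\le a_+]\ge\epsilon+\frac{2}{\sqrt L}.
\end{equation}
Because $Q^{-1}$ is Lipschitz on $[\epsilon/2,(1+\epsilon)/2]$ and $U$ is bounded, we also have $|a_\pm-a_0|\le\mathsf{C}$ for some $\mathsf{C}$ that depends only on $T$ and $\epsilon$. The next two subsections show that
\begin{equation}\label{eq:sandwich}
a_--\tfrac12\log L\;\le\;LT\,R^*\;\le\;a_++\bigl(T-\tfrac12\bigr)\log L .
\end{equation}
In view of \eqref{eq:a0}, this gives \eqref{eq:KL} with $\mathsf{A}=1+\mathsf{C}$.

Below, $\Prob_{\x^L}$ is the distribution of the output when $\x^L$ is sent, and $\Prob_q$ is the distribution with density $\prod_\ell q(\y_\ell)$.

\subsection{Feinstein Lower Bound}

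We recall the greedy construction of \cite{Feinstein}. For a sequence $\x^L$ that has full power in every interval, let $\mathscr{A}(\x^L)\triangleq\{\y^L: j(\x^L;\y^L)>a_-\}$. The definition of $j$ implies that $\Prob_q[\mathscr{A}(\x^L)]\le e^{-a_-}$.

Start with the empty code, and let $\mathscr{D}$ be the union of the decoding sets chosen so far. As long as some full-power $\x^L$ satisfies $\Prob_{\x^L}[\mathscr{A}(\x^L)\setminus\mathscr{D}]\ge1-\epsilon$, add it to the code with decoding set $\mathscr{A}(\x^L)\setminus\mathscr{D}$. If this never stops, then there are arbitrarily large codes and the lower bound is trivial. If it stops with $M$ codewords, then $\Prob_q[\mathscr{D}]\le Me^{-a_-}$, and every full-power $\x^L$ satisfies
\begin{equation}
\Prob[\Sigma_L>a_-]=\Prob_{\x^L}[\mathscr{A}(\x^L)]\le1-\epsilon+\Prob_{\x^L}[\mathscr{D}]
\end{equation}
where the equality is \eqref{eq:law}. Averaging over USTM inputs turns the last term into $\Prob_q[\mathscr{D}]$. With \eqref{eq:quantiles}, we obtain $Me^{-a_-}\ge2/\sqrt L$, which proves the left inequality in \eqref{eq:sandwich}.

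\subsection{Wolfowitz Upper Bound}

All power allocations are handled at once by the following lemma.

\begin{lemma}\label{lm:key}
If $T>2$ and $\rho\ge16\pi^2$, then
\begin{equation}\label{eq:key}
\E\biggl[\exp\biggl(\frac{j(s)-i}{2m}\biggr)\biggr]\le1,\quad 1\le s\le S .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Deferred to Appendix~\ref{app:key}.
\end{IEEEproof}

By Markov's inequality and independence, Lemma~\ref{lm:key} implies that, for all $s_1,\dots,s_L\in[1,S]$,
\begin{equation}\label{eq:markov}
\Prob\Biggl[\sum_{\ell=1}^Lj_\ell(s_\ell)>\Sigma_L+m\log L\Biggr]\le\frac1{\sqrt L}\prod_{\ell=1}^L\E\biggl[\exp\biggl(\frac{j_\ell(s_\ell)-i_\ell}{2m}\biggr)\biggr]\le\frac1{\sqrt L}.
\end{equation}

Now take any $(M,L,T,\epsilon,\rho)$ code. Its decoding sets are disjoint, so some codeword $\x^L$ has a decoding set $\mathscr{D}$ with $\Prob_q[\mathscr{D}]\le1/M$. Splitting $\mathscr{D}$ according to whether $j(\x^L;\y^L)$ exceeds $a_++m\log L$, we find that
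\begin{IEEEeqnarray}{rCl}
1-\epsilon\le\Prob_{\x^L}[\mathscr{D}]&\le&\Prob\Biggl[\sum_{\ell=1}^Lj_\ell(s_\ell)>a_++m\log L\Biggr]+L^me^{a_+}\,\Prob_q[\mathscr{D}]\nonumber\\
&\le&\Prob[\Sigma_L>a_+]+\frac1{\sqrt L}+\frac{L^me^{a_+}}{M}\nonumber\\
&\le&1-\epsilon-\frac1{\sqrt L}+\frac{L^me^{a_+}}{M}.
\end{IEEEeqnarray}
The three lines use \eqref{eq:law}, \eqref{eq:markov}, and \eqref{eq:quantiles}, respectively. Hence $\log M\le a_++(m+\frac12)\log L$. This is the right inequality in \eqref{eq:sandwich}, and Theorem~\ref{th:main} is proved.

\section{Conclusion}\label{sec:conclusion}

The high-SNR normal approximation of \cite{LKD} follows from two classical coding bounds, the Berry-Esseen theorem for one i.i.d.\ sum, and the inequality \eqref{eq:key}. This inequality shows that, with high probability, lowering the power in any number of coherence intervals adds at most $\mathcal{O}(\log L)$ nats to the information density. No variance or third moment at reduced power is needed.

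The comparison has a cost in the third-order term: the coefficient of $\log L$ in the upper bound \eqref{eq:sandwich} is $T-\frac12$, whereas the converse in \cite{LKD} has $\frac12$. This affects only the constant $\mathsf{A}$, which \cite{LKD} does not specify. Our argument uses the bound $s\le S$ in every interval and does not address a power constraint per codeword. Nor does it cover the multiple-antenna result of \cite{QK}.

\appendices

\section{Proof of Lemma~\ref{lm:F}}\label{app:F}

In the integral \eqref{eq:F}, we have $e^{-vb}\ge e^{-v}$, so $F(v)\ge e^{-v}$. Restricting the integral to $b\le1/(1+v)$, where $e^{-vb}\ge e^{-1}$, gives $F(v)\ge e^{-1}(1+v)^{-m}$. This is Part~1).

For Part~2), put $v=e^w$, differentiate under the integral, and substitute $z=vb$:
\begin{equation}
\frac{\mathrm{d}}{\mathrm{d}w}\bigl[-\log F(e^w)\bigr]=-\frac{vF'(v)}{F(v)}=\frac{\int_0^vz^me^{-z}\dd z}{\int_0^vz^{m-1}e^{-z}\dd z}=\E[Z_2\mid Z_2\le v].
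\end{equation}
This conditional mean is positive. It is nondecreasing in $v$, since raising $v$ only admits values larger than all those already present.

\section{Proof of Lemma~\ref{lm:moments}}\label{app:moments}

Let $\rho\ge1$, so that $1+PZ_1+\theta Z_2\le P(1+Z_1+Z_2)$. By \eqref{eq:i}, \eqref{eq:ibound}, and Part~1) of Lemma~\ref{lm:F},
\begin{equation}\label{eq:envelope}
m\log Z_1-Z_2\;\le\;\underline{i}-c\;\le\;i-c\;\le\;1+\log m!+m\log(1+Z_1+Z_2).
\end{equation}
The outer terms do not depend on $\rho$ and have finite absolute third moments. For fixed $Z_1,Z_2>0$, \eqref{eq:i} and \eqref{eq:ilow} show that the two inner terms are continuous in $\rho$ and that both converge to
\begin{equation}
G\triangleq m\log Z_1-Z_2
\end{equation}
as $\rho\to\infty$. By dominated convergence, $I-\underline{I}\to0$. For the same reason, $U$ and $\E[|i-I|^3]$ are continuous in $\rho\in[1,\infty)$ and converge to the corresponding central moments of $G$. In particular, both are bounded. Since $\mathrm{Var}[\log Z_1]=\pi^2/6$ and $\mathrm{Var}[Z_2]=m$, the limit of $U$ is $\mathrm{Var}[G]=\tilde U$.

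Finally, $i$ is strictly increasing in $Z_1$ by \eqref{eq:i} and Part~2) of Lemma~\ref{lm:F}, so $U>0$ for every $\rho$. A positive continuous function on $[1,\infty)$ with a positive limit is bounded away from zero.

\section{Proof of Lemma~\ref{lm:key}}\label{app:key}

\subsubsection{Reduction to zero power}
Fix $Z_1,Z_2>0$ and put $s=e^u$ in \eqref{eq:j}. All terms but the last are evidently convex in $u$. The last term is the increasing convex function $w\mapsto-\log F(e^w)$ of Lemma~\ref{lm:F}, evaluated at $w=\log\theta+\log(e^uZ_1+Z_2)$, and this $w$ is convex in $u$. Hence $u\mapsto j(e^u)$ is convex, and so is $u\mapsto e^{(j(e^u)-i)/(2m)}$. The latter function equals one at $u=\log S$. Writing $s=S^\tau$ with $0\le\tau\le1$, we thus have
\begin{equation}
\exp\biggl(\frac{j(s)-i}{2m}\biggr)\le(1-\tau)\exp\biggl(\frac{j(1)-i}{2m}\biggr)+\tau .
\end{equation}
It therefore suffices to prove \eqref{eq:key} for $s=1$.

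\subsubsection{Zero power}
By \eqref{eq:j} and Part~1) of Lemma~\ref{lm:F},
\begin{equation}
j(1)=\log S-\theta(Z_1+Z_2)-\log F\bigl(\theta(Z_1+Z_2)\bigr)\le\log S .
\end{equation}
Together with \eqref{eq:ibound} and the independence of $Z_1$ and $Z_2$, this gives
\begin{equation}\label{eq:endpoint}
\E\biggl[\exp\biggl(\frac{j(1)-i}{2m}\biggr)\biggr]\le\biggl(\frac{S\,m!}{P^m}\biggr)^{\frac1{2m}}\,\E\bigl[Z_1^{-1/2}\bigr]\;\E\bigl[e^{Z_2/(2m)}\bigr].
\end{equation}
The second factor is $\sqrt\pi$. The third is $(1-\frac1{2m})^{-m}$, which is at most $2$ by Bernoulli's inequality. For the first, $T\ge3$ and $\rho\ge1$ imply that $m!\le2T^{m-2}$ and $2S\le3T\rho\le T^2\rho$. Hence $S\,m!/P^m\le\rho^{1-m}\le\rho^{-m/2}$, where the last step uses $m\ge2$. The right-hand side of \eqref{eq:endpoint} is thus at most $2\sqrt\pi\,\rho^{-1/4}$, which does not exceed one when $\rho\ge16\pi^2$.

\end{document}
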